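\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[Nonnegative solutions in the half-plane]{A short proof of the classification\\
of nonnegative solutions to\\ $-\Delta u=f(u)$ in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be locally Lipschitz with $f(0)<0$. Farina and Sciunzi proved that a nonnegative,
possibly unbounded solution of $-\Delta u=f(u)$ in a half-plane, with zero boundary values,
is either strictly increasing in the normal direction or one-dimensional and periodic.
We give a short proof. The first height at which reflection could fail is defined from the
values of $u$ on a single ray. This allows one sweep by parallel lines to replace both the
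rotating plane procedure and the separate argument near the boundary. The proof also covers strips.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u) & \text{in } \R^2_+,\\
\quad u\ge 0 & \text{in } \R^2_+,\\
\quad u=0 & \text{on } \partial\R^2_+,
\end{cases}
\end{equation}
where $\R^2_+=\{(x,y):y>0\}$. Throughout, $f$ is \emph{locally Lipschitz continuous on
$[0,+\infty)$}, and no growth condition is placed on $f$ or on $u$. Our aim is a simpler
proof of the following theorem of Farina and Sciunzi \cite{FS1}.

\begin{thm}\label{main}
Let $f(0)<0$ and let $u\in C^2(\overline{\R^2_+})$ solve \eqref{P}. Then one of the
following holds.
\begin{itemize}
\item[$(i)$] $u>0$ and $\partial_y u>0$ in $\R^2_+$.
\item[$(ii)$] $u(x,y)=u_0(y)$, where $u_0\in C^2(\R)$ is periodic and is the unique
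nonnegative solution of
\begin{equation}\label{ode}
-u_0''=f(u_0),\qquad u_0(0)=u_0'(0)=0 .
\end{equation}
If $2\ell$ is its least period, then $u_0$ is symmetric about $\ell$, $u_0'>0$ on
$(0,\ell)$, and the zeros of $u_0$ are the multiples of $2\ell$.
\end{itemize}
\end{thm}

This statement contains Theorem 1.1 of \cite{FS1} and its refinement, Theorem 1.5 there
(we use the numbering of the arXiv version). The quantity $\lambda^*$ of that paper is
$+\infty$ in case $(i)$ and $2\ell$ in case $(ii)$.

We also recover the answers given in \cite{FS1} to a conjecture \cite{BCN2} and to a
question \cite{BCN1} of Berestycki, Caffarelli and Nirenberg. For $0<\lambda\le+\infty$
we write $\Sigma_\lambda=\R\times(0,\lambda)$.

\begin{thm}\label{conj}
If $f(u)=u-1$, the only solution of \eqref{P} in $C^2(\overline{\R^2_+})$ is $1-\cos y$.
\end{thm}

\begin{thm}\label{strip}
Let $0<b<+\infty$ and let $u\in C^2(\overline{\Sigma_{2b}})$ be a nonnegative solution of
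$-\Delta u=f(u)$ that vanishes on $\partial\Sigma_{2b}$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] $u$ is positive in $\Sigma_{2b}$ and symmetric about $\{y=b\}$, and
$\partial_yu>0$ in $\Sigma_b$.
\item[$(ii)$] $f(0)<0$, $u$ is as in Theorem \ref{main}$(ii)$, and $2b$ is a multiple of
its period.
\item[$(iii)$] $f(0)=0$ and $u\equiv0$.
\end{itemize}
\end{thm}

Two obstacles stand in the way of the usual moving plane method \cite{S,GNN,BN}. When
$f(0)<0$, a solution may have interior zeros, and its gradient may vanish on the boundary.
Moreover $u$ may be unbounded on strips, so that no comparison principle is available even
in a thin strip. The second obstacle is met by tilting the line of reflection and working
in a bounded triangle. This idea goes back to \cite{BCN2} and was developed by Damascelli
and Sciunzi \cite{DS}.

The two proofs in \cite{FS1}, and the unified proof in \cite{FS2}, carry out this idea in
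five stages:
\begin{itemize}
\item[(a)] a local analysis produces a first small triangle in which the comparison holds;
\item[(b)] a perturbation lemma and a continuation lemma carry the comparison along paths
of lines of varying height and slope;
\item[(c)] a rotation gives monotonicity in a thin strip;
\item[(d)] at the maximal strip, a sequential argument shows that the comparison on the
vertical side of the triangle survives a small rotation;
\item[(e)] a second sliding and rotation goes beyond the maximal strip.
\end{itemize}
These proofs also keep track of the lowest interior horizontal line on which $u$ vanishes.
The same five stages appear in the recent work \cite{SV} in higher dimensions.

We make two changes. First, the critical height is defined by a difference quotient of $u$
along \emph{one ray} issuing from the boundary, instead of by an inequality in a strip.
This height is positive for a trivial reason, so (a) and (c) are not needed. We never have
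to go beyond it, so (e) is not needed either. Second, the ray is tilted together with the
line, so that the reflection maps it along itself. Then (d) is just the continuity of the
difference quotient, and (b) is replaced by one sweep with parallel lines. Lines of zeros
play no role.

The argument applies to any solution of
\begin{equation}\label{PH}
u\in C^2(\R\times[0,H)),\qquad -\Delta u=f(u)\ \text{ and }\ u\ge0\ \text{ in }\Sigma_H,
\qquad u(\cdot,0)=0,
\end{equation}
where $0<H\le+\infty$, whatever the sign of $f(0)$. For Theorem \ref{main} only
$H=+\infty$ is needed. Put $u_\lambda(x,y)=u(x,2\lambda-y)$.

\begin{thm}\label{key}
Let $u$ satisfy \eqref{PH}, and assume that $\partial_yu(x_0,0)>0$ for some $x_0\in\R$.
Then, for every $\lambda\in(0,H/2)$,
\begin{equation}\label{concl}
u<u_\lambda\quad\text{in }\Sigma_\lambda,\qquad\qquad
\partial_yu>0\quad\text{on }\{y=\lambda\}.
\end{equation}
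\end{thm}

If there is no such $x_0$, unique continuation shows that $u$ is one-dimensional. This
division into two cases is taken from the second proof in \cite[Section 4]{FS1}, as is the
observation that $u(x_0,2\lambda)>0$ in Step 2 below. Sliding an inclined line parallel to
itself is one of the two motions used in \cite{DS}, and the use of sets of small measure in
such a sweep is due to Berestycki and Nirenberg \cite{BN}. Our contribution is the shorter
route described above.

Section \ref{sec2} recalls two classical facts on linear equations and proves one lemma for
each of the two cases. Theorem \ref{key} is proved in Section \ref{sec3}, and
Theorems \ref{main}--\ref{strip} are deduced in Section \ref{sec4}.

\section{Preliminary results}\label{sec2}

In this section and the next, $u$ satisfies \eqref{PH}. If $\tilde u$ is the composition of
$u$ with a reflection or a translation, then $\tilde u$ solves the same equation. Hence
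$w=\tilde u-u$ satisfies
\begin{equation}\label{lin}
|\Delta w|\le K|w|
\end{equation}
wherever $u$ and $\tilde u$ take values in $[0,M]$, with $K$ a Lipschitz constant of $f$
on $[0,M]$.

We quote two results, both of which are also used in \cite{FS1}. Let $\Omega\subset\R^2$
be open and connected, and let $w\in C^2(\Omega)$ satisfy \eqref{lin} on each bounded
subset of $\Omega$, with $K$ depending on the subset.

\emph{Strong maximum principle and Hopf's lemma} \cite[Theorem 3.5 and Lemma 3.4]{GT}.
If $w\ge0$, then $w\equiv0$ or $w>0$ in $\Omega$. In the second case, if $B\subset\Omega$
is a disc, $w\in C^1(\overline B)$, and $w(p)=0$ at some $p\in\partial B$, then the outer
normal derivative of $w$ at $p$ is negative.

\emph{Unique continuation} \cite{C,A}. If $w$ vanishes on a nonempty open subset of
$\Omega$, then $w\equiv0$.

Let $\nu=(\nu_1,\nu_2)$ be a unit vector with $\nu_2>0$ and $\nu_1\ne0$. For $s>0$, let
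$T_{\nu,s}$ be the open right triangle with vertices $0$, $s\nu$ and $(s/\nu_1,0)$, that is,
\begin{equation}\label{tri}
T_{\nu,s}=\{p=(x,y):\ y>0,\ \ p\cdot\nu<s,\ \ \nu_1(\nu_2x-\nu_1y)>0\}.
\end{equation}
Let $R_{\nu,s}\,p=p+2(s-p\cdot\nu)\nu$ be the reflection in the line $\{p\cdot\nu=s\}$.
The union of $\overline{T_{\nu,s}}$ and its reflection is the closed triangle with vertices
$0$, $2s\nu$ and $(s/\nu_1,0)$. It increases with $s$ and lies in $\R\times[0,2s]$.

\begin{lem}[From a ray to a triangle]\label{sweep}
Let $\nu$ be as above and $0<\lambda<H/2$. Assume that
\begin{equation}\label{ray}
u((s-t)\nu)<u((s+t)\nu)\qquad\text{whenever }\ 0<t\le s\le\lambda .
\end{equation}
Then $u\le u\circ R_{\nu,\lambda}$ in $T_{\nu,\lambda}$.
\end{lem}

\begin{proof}
For $0<s\le\lambda$ put
\[
T_s=T_{\nu,s},\qquad w_s=u\circ R_{\nu,s}-u,\qquad N_s=\{p\in T_s:\ w_s(p)<0\}.
\]
All the triangles and their reflections lie in one compact subset of $\R\times[0,H)$. So
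$w_s$ satisfies \eqref{lin} in $T_s$ with $K$ independent of $s$.

We have $w_s\ge0$ on $\partial T_s$. Indeed, $w_s=0$ on the line of reflection,
$w_s=u\circ R_{\nu,s}\ge0$ on $\{y=0\}$, and on the third side \eqref{ray} applies.
Taking $t=s$ in \eqref{ray} also gives $w_s(0)>0$.

Hence $v=\max\{-w_s,0\}$, extended by zero outside $T_s$, is a Lipschitz function with
compact support. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int|\nabla v|^2=\int_{T_s}v\,\Delta w_s\le K\int v^2
\le K\Big(\int|\nabla v|\Big)^2\le K\,|N_s|\int|\nabla v|^2 ,
\]
where $|N_s|$ denotes area. The middle inequality follows by integrating
$v(x,y)^2\le\int|\partial_xv(\xi,y)|\,d\xi\int|\partial_yv(x,\eta)|\,d\eta$ over the plane.
Therefore
\begin{equation}\label{gap}
K|N_s|<1\quad\Longrightarrow\quad N_s=\emptyset .
\end{equation}

In particular $N_s=\emptyset$ for small $s$, since $|T_s|\to0$ as $s\to0$. Let
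$\sigma=\sup\{s\in(0,\lambda]:N_s=\emptyset\}$. By continuity $w_\sigma\ge0$ in $T_\sigma$.
As $w_\sigma(0)>0$, the strong maximum principle gives $w_\sigma>0$ in $T_\sigma$.

Suppose that $\sigma<\lambda$ and let $s\downarrow\sigma$. Each point of $T_\sigma$
eventually lies outside $N_s$, and so does each point not in $\overline{T_\sigma}$. Thus
$|N_s|\to0$ by dominated convergence, and \eqref{gap} contradicts the definition of
$\sigma$. So $\sigma=\lambda$.
\end{proof}

\begin{lem}[Vanishing normal derivative]\label{flat}
Assume that $\partial_yu(x,0)=0$ for all $x\in\R$. Then $u(x,y)=u_0(y)$, where $u_0$ solves
\eqref{ode}. If $f(0)\ge0$, then $f(0)=0$ and $u_0\equiv0$. If $f(0)<0$, then either
$u_0'>0$ on $(0,H)$, or $u_0$ is the restriction of a periodic function with the properties
listed in Theorem \ref{main}$(ii)$.
\end{lem}

\begin{proof}
On $\{y=0\}$ we have $u=0$, $\nabla u=0$, $\partial_{xx}u=\partial_{xy}u=0$ and
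$\partial_{yy}u=-f(0)$. So, for each $h\in\R$, the function $w(x,y)=u(x+h,y)-u(x,y)$,
extended by zero for $y<0$, is of class $C^2$ in $\R\times(-\infty,H)$. It satisfies
\eqref{lin} locally. Unique continuation, applied in the rectangles $(-r,r)\times(-1,H')$
with $r>0$ and $0<H'<H$, gives $w\equiv0$. Thus $u=u_0(y)$, and $u_0$ is the only
nonnegative solution of \eqref{ode} because $f$ is locally Lipschitz.

Since $u_0\ge0$, we have $-f(0)=u_0''(0)\ge0$. If $f(0)=0$, uniqueness gives $u_0\equiv0$.
If $f(0)<0$, then $u_0'>0$ just to the right of $0$. So either $u_0'>0$ on $(0,H)$, or
$u_0'$ has a first zero $\ell\in(0,H)$. In the second case $u_0'(0)=u_0'(\ell)=0$, so the
even, $2\ell$-periodic extension of $u_0|_{[0,\ell]}$ is a $C^2$ solution of \eqref{ode}.
It has the required properties, and by uniqueness it equals $u_0$ on $[0,H)$.
\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec3}

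After a translation, $x_0=0$. Let $e=(0,1)$. For unit vectors $\nu$ with $\nu_2>0$, and for
$0\le t\le s<H/2$, define
\[
Q(\nu,s,t)=\frac12\int_{-1}^1\nu\cdot\nabla u\big((s+rt)\nu\big)\,dr .
\]
This function is continuous, and
\begin{equation}\label{Q}
2t\,Q(\nu,s,t)=u((s+t)\nu)-u((s-t)\nu),\qquad Q(e,s,0)=\partial_yu(0,s).
\end{equation}
In the first two steps $\lambda\in(0,H/2)$ is fixed.

\emph{Step 1. If $Q(e,s,t)>0$ for all $0\le t\le s\le\lambda$, then $u\le u_\lambda$ in
$\Sigma_\lambda$.}

By compactness, $Q(\nu,s,t)>0$ on the same set of $(s,t)$ for all $\nu$ close to $e$. By
\eqref{Q}, these $\nu$ satisfy \eqref{ray}. Take $p=(x,y)\in\Sigma_\lambda$ with $x\ne0$,
and let $\nu\to e$ with $\nu_1x>0$. By \eqref{tri}, eventually $p\in T_{\nu,\lambda}$, and
Lemma \ref{sweep} gives
\[
u(p)\le u(R_{\nu,\lambda}\,p)\longrightarrow u_\lambda(p).
\]
The case $x=0$ follows by continuity.

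\emph{Step 2. If $u\le u_\lambda$ in $\Sigma_\lambda$, then \eqref{concl} holds and
$Q(e,\lambda,t)>0$ for all $t\in[0,\lambda]$.}

Let $w=u_\lambda-u\ge0$. We claim that $w(0,0)=u(0,2\lambda)$ is positive. Otherwise
$(0,2\lambda)$ is an interior minimum point of $u$, so that
\[
w(0,0)=0,\qquad
\partial_yw(0,0)=-\partial_yu(0,2\lambda)-\partial_yu(0,0)=-\partial_yu(0,0)<0,
\]
which contradicts $w\ge0$. The strong maximum principle now gives $w>0$ in
$\Sigma_\lambda$, and Hopf's lemma gives $2\partial_yu=-\partial_yw>0$ on $\{y=\lambda\}$.
This is \eqref{concl}. Finally, by \eqref{Q}, we have
$2t\,Q(e,\lambda,t)=w(0,\lambda-t)>0$ for $0<t\le\lambda$, and
$Q(e,\lambda,0)=\partial_yu(0,\lambda)>0$.

\emph{Step 3. $Q(e,s,t)>0$ for all $0\le t\le s<H/2$.}

If not, by continuity there is a least $\lambda\in[0,H/2)$ such that $Q(e,\lambda,t)\le0$
for some $t\in[0,\lambda]$. It is positive, because $Q(e,0,0)=\partial_yu(0,0)>0$. By
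Step 1, $u\le u_\mu$ in $\Sigma_\mu$ for every $\mu\in(0,\lambda)$. Letting
$\mu\uparrow\lambda$, we get $u\le u_\lambda$ in $\Sigma_\lambda$. Step 2 then contradicts
the choice of $\lambda$.

By Step 3, Steps 1 and 2 apply to every $\lambda\in(0,H/2)$, and the theorem follows.\qed

\section{Proof of Theorems \ref{main}--\ref{strip}}\label{sec4}

Since $u\ge0$ and $u(\cdot,0)=0$, we always have $\partial_yu(\cdot,0)\ge0$. So either
Theorem \ref{key} or Lemma \ref{flat} applies.

\begin{proof}[\underline{Proof of Theorem \ref{main}}]
Take $H=+\infty$. By Theorem \ref{key} and Lemma \ref{flat}, either $(ii)$ holds or
$\partial_yu>0$ in $\R^2_+$. In the latter case $u>0$, because $u(\cdot,0)=0$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{conj}}]
As in \cite{FS1}, we exclude case $(i)$ of Theorem \ref{main} with a first eigenvalue. In
that case $u$ is smooth in $\R^2_+$, and $v=\partial_yu>0$ solves $-\Delta v=v$. Take a
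disc $B$ with $\overline B\subset\R^2_+$, so large that its first Dirichlet eigenvalue
$\mu$ is less than $1$. Let $\varphi>0$ be a corresponding eigenfunction and $n$ the outer
normal. Then
\[
0>(\mu-1)\int_Bv\varphi=\int_B(\varphi\Delta v-v\Delta\varphi)
=-\int_{\partial B}v\,\partial_n\varphi\ge0,
\]
which is absurd. So $(ii)$ holds, and \eqref{ode} gives $u=1-\cos y$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{strip}}]
Take $H=2b$. If Lemma \ref{flat} applies, then $u_0(2b)=0$ rules out $u_0'>0$ on $(0,2b)$,
and we obtain $(ii)$ or $(iii)$.

Otherwise $\partial_yu(x_0,0)>0$ for some $x_0$. Theorem \ref{key} gives $\partial_yu>0$ in
$\Sigma_b$ and, as $\lambda\uparrow b$, also $u\le u_b$ in $\Sigma_b$. Both functions vanish
at $(x_0,0)$, so $\partial_yu_b(x_0,0)\ge\partial_yu(x_0,0)>0$. The same argument therefore
applies to the solution $u_b$ and yields $u_b\le u$ in $\Sigma_b$. Hence $u=u_b$, and $(i)$
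follows.
\end{proof}

\end{document}
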